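\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Many points over every prime field]{Curves with many points over
every prime field in the Ihara range via Fricke twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ihara's bound limits the number of points of a curve of genus $g$ over $\F_p$
to $O(g\sqrt p)$, and it is the relevant Weil-Oesterl\'e bound for $g$ between
about $p$ and $p^{3/2}$. When $p$ is prime, the general lower bound available
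in this range comes from Serre's class field towers and is only of order
$g\log p$. In this article we replace the logarithm by a power of $p$. Twisting
modular curves by a Fricke involution, we show that for every large prime $p$
and every $g\leq p^{5/4}$, some curve of genus $g$ over $\F_p$ has at least
$(pg)^{5/9-o(1)}$ points. We then show that, outside a sparse set of primes,
$p^{1/2-o(1)}g^{2/3}$ points can be reached for every $g\leq p^{3/2}$. Finally we
explain why the method stops at the end of the Ihara range.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, a curve is smooth, projective and absolutely irreducible, and
$N_q(g)$ is the largest number of rational points on a curve of genus $g$
over $\F_q$. Weil's theorem gives $N_q(g)\leq q+1+2g\sqrt q$. For large genus this
was sharpened by Ihara \cite{Ihara} and then by Oesterl\'e
\cite[Chapter VI]{Serre}. Hallouin and Perret \cite{HP} arranged these
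bounds in a hierarchy, in which Ihara's bound is the best one on the
{\bf\em Ihara range}
\[
g_2=\frac{\sqrt q(\sqrt q-1)}{2}\ \leq\ g\ \leq\ g_3=\frac{\sqrt q(q-1)}{\sqrt2}.
\]
Recently Hallouin, Moustrou and Perret \cite{HMP} lowered it further by an
integrality argument. On this range, all these bounds have the order of
magnitude $g\sqrt q$.

How far they are from the truth depends on the field. For $q=p^2$, the
modular curves of Ihara \cite{Ihara} and of Tsfasman, Vl\u adu\c t and Zink
\cite{TVZ} show that the order of magnitude is right. For $q=p^{2m+1}$ with $m\geq1$,
the towers of \cite{BBGS} have about $2p^m$ points per unit of genus. For a prime
field much less is known. Serre's class field towers \cite{Serre}, completed by
double covers in \cite{EHKPWZ}, give
\begin{equation}\label{eq:Serre}
N_p(g)\geq c\,g\log p
\end{equation}
with an absolute constant $c>0$. We know of no published lower bound of
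larger order in the Ihara range that holds for all primes.

The main result of this article, proved in Section~\ref{sec:all}, is such a bound. For
\emph{every} large prime $p$ and \emph{every} $g\leq p^{5/4}$, Theorem~\ref{thm:main}
states that
\[
N_p(g)\geq (pg)^{5/9}\,p^{-\eps}.
\]
For instance there is always a curve of genus $p$ over $\F_p$ with
at least $p^{10/9-\eps}$ points. In Section~\ref{sec:almost} we cover the
whole Ihara range, at the price of a sparse set of primes. For all but
$O(x^{1-\eta})$ primes $p\leq x$ and every $g\leq p^{3/2}$,
Theorem~\ref{thm:almost} states that
\[
N_p(g)\geq p^{1/2-\eps}g^{2/3}.
\]

The starting point, recalled in Section~\ref{sec:modular}, is Ihara's idea of
using elliptic curves whose Frobenius acts as a scalar on the $n$-torsion.
It is classical that over $\F_p$ this happens for ordinary curves attached to a
representation $4p=t^2+Dn^2$, see \cite{DT}. For a given prime, however, one cannot at
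present guarantee such a representation with $n$ large enough to be useful. We therefore compose
the Frobenius with the Fricke involution of an auxiliary level $M$. Twists of
this kind were introduced in inverse Galois theory by Shih \cite{Shih}.
The equation to be solved becomes
\[
p=Mt^2+Dn^2,
\]
and the additional variable makes it tractable for every prime.

These results do not improve Serre's lower bound on Ihara's constant
$A(p)=\limsup_g N_p(g)/g$, because the genus is bounded in terms of $p$.
This limitation is discussed in Section~\ref{sec:limits}.

We write $e(u)=e^{2\pi iu}$. Constants implied by $O$ and $\ll$ may depend on $\eps$,
and in Section~\ref{sec:almost} on $\theta$.

\section{Modular curves, twists and double covers}\label{sec:modular}

\subsection{Modular curves}\label{sec:moduli}

Let $M\geq1$ and $n\geq3$ be coprime integers, both prime to $p$, and set
\[
\psi(M)=M\prod_{\ell\mid M}\Bigl(1+\frac1\ell\Bigr),\qquad
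s(n)=\frac{\sharp\SL_2(\Z/n\Z)}{2}=\frac{n^3}{2}\prod_{\ell\mid n}\Bigl(1-\frac1{\ell^2}\Bigr),
\]
where $\ell$ runs over primes. Note that $n^3/4\leq s(n)\leq n^3/2$.

Consider triples $(E,C,\iota)$, where $E$ is an elliptic curve, $C\subset E$ is a
cyclic subgroup of order $M$, and $\iota\colon(\Z/n\Z)^2\to E[n]$ is an
isomorphism. We use the following facts from \cite{DR,KM}. These triples have
a fine moduli scheme $Y$, which is smooth and affine of dimension one over
$\F_p$. Its geometric components are indexed by the value of the Weil pairing on
the basis $\iota$. The compactification of each of them has the same genus as the
complex modular curve of $\Gamma_0(M)\cap\Gamma(n)$. The image of this group in
$\PSL_2(\Z)$ has index $\psi(M)s(n)$, no elliptic point, and $\nu\geq 4$ cusps. The genus is
therefore
\begin{equation}\label{eq:genus}
1+\frac{\psi(M)s(n)}{12}-\frac\nu2\leq\frac{\psi(M)s(n)}{12}.
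\end{equation}
If $\pi\colon E\to E^{(p)}$ denotes the relative Frobenius, then the Frobenius of $Y$ acts on
$Y(\Fb)$ by
\[
F(E,C,\iota)=(E^{(p)},\pi(C),\pi\circ\iota).
\]

A supersingular elliptic curve has a model over $\F_{p^2}$ whose Frobenius is
the scalar $-p$. Ihara's observation is that all the supersingular points of $Y$ then become
rational on one twist of $Y$ over $\F_{p^2}$. We shall use ordinary
curves instead, and we count them with two classical theorems. Let $\OO$ be the
imaginary quadratic order of discriminant $\Delta$, and let $h(\Delta)$ be its class number.
If $p$ is odd and $\Delta$ is a nonzero square modulo $p$, then by Deuring \cite{Deuring}
there are exactly $h(\Delta)$ isomorphism classes of elliptic curves over $\Fb$ with
endomorphism ring isomorphic to $\OO$. By Siegel's theorem, together with the formula
for the class number of an order \cite[Theorem 7.24]{Cox},
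\begin{equation}\label{eq:Siegel}
h(\Delta)\gg|\Delta|^{1/2-\eps}.
\end{equation}
The constant in \eqref{eq:Siegel} is ineffective, and so are the thresholds in our
asymptotic statements.

\subsection{Twists and double covers}\label{sec:twists}

Let $\sigma$ be an $\F_p$-automorphism of $Y$ of finite order. Galois descent
provides a scheme $Y^\sigma$ over $\F_p$, isomorphic to $Y$ over $\Fb$, such that
\begin{equation}\label{eq:twist}
Y^\sigma(\F_p)=\{y\in Y(\Fb):\ \sigma(F(y))=y\}.
\end{equation}
A geometric component of $Y^\sigma$ which contains a rational point is stable under
Galois. Its compactification is then a curve over $\F_p$, with genus given by \eqref{eq:genus}.

To pass from one genus to all sufficiently larger ones, we use the following result, which
is proved with a double cover and its quadratic twist.

\begin{proposition}[{\cite[Proposition 3.1]{EHKPWZ}}]\label{prop:fill}
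If $X$ is a curve over $\F_q$, then $N_q(g)\geq\sharp X(\F_q)$ for every integer
$g\geq4g(X)$. In particular $N_q(g)\geq q+1$ for every $g$.
\end{proposition}

\section{A lower bound for every prime}\label{sec:all}

\subsection{An ordinary analogue of Ihara's argument}

Suppose that
\begin{equation}\label{eq:rep}
p=Mt^2+Dn^2\qquad\text{with integers } M,D,t\geq1 \text{ and } n\geq3.
\end{equation}
Then $p$ is odd, and $Mt$ and $Dn$ are smaller than $p$. A common prime factor of
these two numbers would divide $p$, so they are coprime. In particular the scheme $Y$ of
Section~\ref{sec:moduli} is defined, and $Mt$ has an inverse $c$ modulo $n$. Writing
$\varphi_C\colon E\to E/C$ for the quotient map, we set
\[
\sigma(E,C,\iota)=\bigl(E/C,\ \varphi_C(E[M]),\ c\,\varphi_C\circ\iota\bigr).
\]
This is a lift of the Fricke involution. It is defined over $\F_p$ and satisfies
$\sigma^2(E,C,\iota)=(E,C,c^2M\iota)$, so it is an automorphism of finite order.

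Let $\OO=\Z[\sqrt{-MD}]$, of discriminant $-4MD$. The element
\[
\gamma=Mt+n\sqrt{-MD}\in\OO
\]
has norm $Mp$ and trace $2Mt$.

\begin{lemma}\label{lem:fixed}
Let $E$ be an elliptic curve over $\Fb$ with $\End(E)\simeq\OO$. There is a cyclic
subgroup $C\subset E$ of order $M$ such that $(E,C,\iota)$ is fixed by
$\sigma\circ F$ for every level structure $\iota$.
\end{lemma}

\begin{proof}
The endomorphism $\gamma\overline\gamma=Mp$ has zero differential. After composing
the identification $\End(E)\simeq\OO$ with complex conjugation if necessary, we may
thus assume that $\gamma$ is inseparable. Then $\gamma=\lambda\circ\pi$, where
$\lambda\colon E^{(p)}\to E$ is an isogeny of degree $M$. Let $C$ be the kernel of
$\gamma$ on $E(\Fb)$. Since $\pi$ is bijective on points, $C$ has order $M$ and
$\pi(C)=\ker\lambda$.

The group $C$ is cyclic. Otherwise it would contain $E[\ell]$ for a prime $\ell\mid M$.
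This would give $\gamma\in\ell\OO$, hence $\ell\mid n$, which is impossible.

Next, $\gamma^2=2Mt\gamma-Mp$ lies in $M\OO$, so $\gamma(E[M])\subset C$. Both groups
have order $M$, so they are equal. Moreover $\gamma\equiv Mt\pmod{n\OO}$, so $c\gamma$ is the
identity on $E[n]$. Identifying $E^{(p)}/\pi(C)$ with $E$ by means of $\lambda$, we get
\[
\sigma(F(E,C,\iota))=\bigl(E,\ \gamma(E[M]),\ c\,\gamma\circ\iota\bigr)=(E,C,\iota).\qedhere
\]
\end{proof}

Counting these fixed points gives the following general bound.

\begin{theorem}\label{thm:general}
Let $p$ be a prime written as in \eqref{eq:rep}. There is a curve $X$ over $\F_p$ with
\[
g(X)\leq\frac{\psi(M)s(n)}{12}\qquad\text{and}\qquad
\sharp X(\F_p)\geq\frac{2}{\sharp\OO^\times}\,h(-4MD)\,s(n).
\]
Consequently,
\begin{equation}\label{eq:general}
N_p(g)\geq\frac{h(-4MD)\,n^3}{8}\qquad\text{for every } g\geq\frac{\psi(M)n^3}{6}.
\end{equation}
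\end{theorem}

\begin{proof}
Since $-MDn^2\equiv(Mt)^2\pmod p$, the discriminant $-4MD$ is a nonzero square modulo
$p$. By Deuring's theorem, Lemma~\ref{lem:fixed} applies to $h(-4MD)$ pairwise non-isomorphic curves
$E$. Fix a geometric component of $Y$, that is, a value of the Weil pairing. For each $E$
there are $2s(n)$ level structures with this value, and two of them give the same point
of $Y$ only if they differ by an element of $\OO^\times$. By \eqref{eq:twist}, the component
thus contains at least $2h(-4MD)s(n)/\sharp\OO^\times$ points of $Y^\sigma(\F_p)$. We
take for $X$ its compactification.

The last assertion follows from Proposition~\ref{prop:fill}, because $\sharp\OO^\times\leq4$ and
$n^3/4\leq s(n)\leq n^3/2$.
\end{proof}

\subsection{Representing a given prime}

When $Dn^2$ is comparable to $p$, Theorem~\ref{thm:general} yields about $\sqrt{pM}\,n^2$
points in genus about $Mn^3$. If $M=1$, we need a square root $t<\sqrt p$ of $p$ modulo
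$n^2$. The size condition is automatic only for $n$ up to about $p^{1/4}$, where the
bound gives no more points than the projective line. To go further, we let $M$ vary as well.

\begin{lemma}\label{lem:count}
Let $n\neq p$ be an odd prime, and let $A,T$ be positive integers. The number of pairs
$(M,t)$ with $A<M\leq2A$, $1\leq t\leq T$ and $Mt^2\equiv p\pmod{n^2}$ is
\[
\frac{AT(n-1)}{n^3}+O\Bigl(\Bigl(n+\frac{A+T}{n}\Bigr)\log^2n\Bigr).
\]
\end{lemma}

\begin{proof}
For $u,v$ modulo $n^2$, put
\[
I(u)=\sum_{A<M\leq2A}e\Bigl(\frac{-uM}{n^2}\Bigr),\qquad
J(v)=\sum_{1\leq t\leq T}e\Bigl(\frac{-vt}{n^2}\Bigr),
\]
\[
K(u,v)=\sum_{t\in(\Z/n^2\Z)^\times}e\Bigl(\frac{upt^{-2}+vt}{n^2}\Bigr).
\]
By orthogonality, the number of pairs is $n^{-4}\sum_{u,v}I(u)J(v)K(u,v)$. The term $u=v=0$ is
the stated main term. Summing geometric series, we have
\[
\sum_{u\neq0}|I(u)|\ll n^2\log n,\qquad\sum_{u\neq0,\ n\mid u}|I(u)|\ll n\log n,
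\]
and the same bounds hold for $J$.

Suppose that $n$ does not divide both $u$ and $v$. Write $t=t_0+nt_1$, so that
$t^{-2}\equiv t_0^{-2}-2nt_1t_0^{-3}\pmod{n^2}$. The sum over $t_1$ vanishes unless
$vt_0^3\equiv2up\pmod n$, and this congruence has at most three solutions $t_0$ prime to $n$. Hence
$|K(u,v)|\leq3n$, and these terms contribute
\[
\ll n^{-3}\,(A+T+n^2\log n)\,n^2\log n .
\]
For the remaining terms with $(u,v)\neq(0,0)$, we use $|K(u,v)|\leq n^2$. They contribute
$\ll n^{-2}(A+T+n\log n)\,n\log n$. Both bounds fit in the stated error term.
\end{proof}

\subsection{Choice of the parameters}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$. For every sufficiently large prime $p$ and every integer $g$ with
$0\leq g\leq p^{5/4}$,
\[
N_p(g)\geq(pg)^{5/9}\,p^{-\eps}.
\]
\end{theorem}

\begin{proof}
We may assume $\eps<1/10$. If $g\leq p^{4/5}$, then $(pg)^{5/9}\leq p$, and
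Proposition~\ref{prop:fill} suffices. Otherwise, set
\[
z=(pg)^{1/9},\qquad A=\bigl\lfloor g^{2/3}p^{-1/3}\bigr\rfloor,\qquad
T=\bigl\lfloor\tfrac12\,p^{2/3}g^{-1/3}\bigr\rfloor,
\]
and choose a prime $n$ with $zp^{-\eps}\leq n\leq2zp^{-\eps}$. For $p$ large, $3\leq n<p$.

The inequality $g\geq p^{4/5}$ gives $A\gg z$, the inequality $g\leq p^{5/4}$ gives
$T\gg z$, and we also have $AT\gg z^3$. The ratio of the error term to the main term in
Lemma~\ref{lem:count} is thus
\[
\ll\Bigl(\frac{n^3}{AT}+\frac nA+\frac nT\Bigr)\log^2n\ll p^{-\eps}\log^2p .
\]
So for $p$ large there is a pair $(M,t)$ as in the lemma. It satisfies
$Mt^2\leq2AT^2\leq p/2$. Hence $D=(p-Mt^2)/n^2$ is an integer with $D\geq p/(2n^2)$,
and \eqref{eq:rep} holds.

Since $\psi(M)\ll M\log p$ and $Az^3\leq g$, we have $\psi(M)n^3\ll gp^{-3\eps}\log p$.
Therefore \eqref{eq:general} applies to $g$ when $p$ is large. Using
\eqref{eq:Siegel}, $MD\leq p^2$ and $\sqrt{Ap}\gg z^3$, we obtain
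\[
N_p(g)\gg n^3\sqrt{MD}\;p^{-2\eps}\gg n^2\sqrt{Ap}\;p^{-2\eps}\gg z^5p^{-4\eps}.
\]
As $\eps$ is arbitrary, this proves the theorem.
\end{proof}

\subsection{Comparison with earlier bounds}

\subsubsection{The Ihara range}
Theorem~\ref{thm:main} gives $N_p(g)/g\geq p^{5/9-\eps}g^{-4/9}$. For any fixed $\delta>0$, this exceeds
\eqref{eq:Serre} by a power of $p$ for all $g\leq p^{5/4-\delta}$. On a logarithmic
scale, this is the first half of the Ihara range. Along the sequence $g=4p$ studied in
\cite{HMP}, we now have
\[
p^{10/9-\eps}\leq N_p(4p)\ll p^{3/2}
\]
for every large prime, where the lower bound from \eqref{eq:Serre} has order $p\log p$.

\subsubsection{Explicit instances}
Theorem~\ref{thm:general} involves no unspecified constant, and its count can be exact.
For $11=2\cdot1^2+1\cdot3^2$, the curve $X$ has genus $0$, and the theorem produces
$h(-8)s(3)=12$ points, which are all its rational points.

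For a larger example, take the prime
\[
p=2^{64}-2^{32}+1=(2^{31}-1)^2+3\cdot2^{16}\cdot(2^{23})^2 .
\]
Here $s(2^{23})=3\cdot2^{66}$ and $h(-3\cdot2^{18})=2^8$. The curve $X$ is a twist of
$X(2^{23})$. Its genus $2^{64}-3\cdot2^{42}+1$ lies between $g_2$ and $p$, and it has more
than $3072\,p$ rational points.

\section{Extension to the whole Ihara range}\label{sec:almost}

For most primes, the auxiliary level is not needed and $n$ can be taken almost as large as
$\sqrt p$.

\begin{theorem}\label{thm:almost}
For every $\eps>0$ there is $\eta>0$ such that all but $O(x^{1-\eta})$ primes $p\leq x$
satisfy
\[
N_p(g)\geq p^{1/2-\eps}g^{2/3}\qquad\text{for every integer } g \text{ with } 0\leq g\leq p^{3/2}.
\]
\end{theorem}

The arithmetic input is the next statement. Representations by the forms $t^2+Dn^2$
on average over $D$ are studied in \cite{Ditchen,GS}. Here we need to prescribe the size
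of $n$, and to have an exceptional set much thinner than the primes.

\begin{proposition}\label{prop:rep}
Let $1/4\leq\theta<1/2$. There is $\eta>0$ such that all but $O(x^{1-\eta})$ integers
$m\in(2x,4x]$ can be written $m=t^2+Dn^2$, with $1\leq t\leq\sqrt x$ and $n$ a prime in
$(x^\theta,2x^\theta]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Apply the proposition to the finitely many numbers $\theta_j=1/4+j\eps$, $j\geq0$, that are
smaller than $1/2$. Let $p\in(2x,4x]$ be a prime which is exceptional for none of them. If
$g<2x^{3/4}$, then $N_p(g)\geq p+1\gg p^{1/2}g^{2/3}$. Otherwise, let $j$ be the largest index with
$2x^{3\theta_j}\leq g$, and write $p=t^2+Dn^2$ accordingly. Then $n^3/6\leq g$ and $D\geq x/n^2$.
The maximality of $j$ and the inequality $g\leq p^{3/2}$ give $n\gg g^{1/3}p^{-\eps}$. By
\eqref{eq:general} with $M=1$ and by \eqref{eq:Siegel},
\[
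N_p(g)\gg n^3D^{1/2-\eps}\gg n^2p^{1/2-\eps}\gg p^{1/2-3\eps}g^{2/3}.
\]
It remains to rescale $\eps$ and to add up the exceptions over dyadic intervals.
\end{proof}

In the proof of Proposition~\ref{prop:rep}, the value of $\eps$ may change from line to line.
We set
\[
Z=x^\theta,\qquad H=\lceil4x/Z^2\rceil,\qquad T=\lfloor\sqrt x\rfloor,
\]
and we let $\NN$ be the set of primes in $(Z,2Z]$. We have
\begin{equation}\label{eq:sizes}
HZ^2\asymp x,\qquad T\ll H^{1/2}Z,\qquad H^{1/2}\ll Z,\qquad T\leq Z^2 .
\end{equation}
By the last inequality, an integer $r\leq T$ has at most one prime factor in $\NN$, counted with
multiplicity.

\subsection{A mean value estimate}

We use the large sieve \cite[Theorem 7.13]{IK} in the form
\begin{equation}\label{eq:LS}
\sum_{r\leq R}\ \sideset{}{^*}\sum_{\chi\bmod r}\Bigl|\sum_{k\leq K}c_k\chi(k)\Bigr|^2
\ll(R^2+K)\sum_{k\leq K}|c_k|^2 .
\end{equation}
A star restricts a sum to primitive characters, or to reduced residues.

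Fix $z\leq2Z$. For a Dirichlet character $\chi$, let $\xi$ be the primitive character which induces
$\chi^2$, and put
\[
C(\chi,u)=\sum_{1\leq D\leq u}\chi(D),\qquad
P(\chi)=1+\Bigl|\sum_{n\in\NN,\ n\leq z}\xi(n)\Bigr|.
\]

\begin{lemma}\label{lem:char}
For $1\leq u\leq H$,
\[
\sum_{2\leq r\leq T}\frac1r\ \sideset{}{^*}\sum_{\chi\bmod r}|C(\chi,u)|^2P(\chi)^2
\ll x^\eps\bigl(u^{15/8}Z^2+uTZ+u^2Z\bigr).
\]
\end{lemma}

\begin{proof}
It is enough to treat a dyadic range $R<r\leq2R$. The conductor $f$ of $\xi$ divides $r$, and
there are $O(x^\eps)$ real characters modulo $r$. So a given $\xi$ comes from
$O(x^\eps R/f)$ characters $\chi$ of this range. We distinguish two cases.

$\bullet$ The characters with $f>Z$. Splitting $f$ into dyadic ranges $f\asymp Q$ and applying
\eqref{eq:LS} to the squares of our two sums, we find
\[
\sum_\chi P(\chi)^4\ll x^\eps\max_{Z\leq Q\leq2R}\frac RQ(Q^2+Z^2)Z^2\ll x^\eps R^2Z^2,
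\]
\[
\sum_\chi|C(\chi,u)|^4\ll x^\eps(R^2+u^2)u^2 .
\]
By the Cauchy-Schwarz inequality, these characters contribute $\ll x^\eps(R+u)uZ$.

$\bullet$ The characters with $f\leq Z$. In the same way,
\[
\sum_\chi P(\chi)^2\ll x^\eps\max_{1\leq Q\leq Z}\frac RQ(Q^2+Z)Z\ll x^\eps RZ^2 .
\]
This settles the case $u\leq x^\eps$, and in general it takes care of the characters with
$|C(\chi,u)|\leq u^{15/16}$. Assume now that $u>x^\eps$ and that some character of the range
has $|C(\chi,u)|>u^{15/16}$. The P\'olya-Vinogradov inequality then gives $R\geq u$ for $x$ large.
Choose $k\geq2$ with $u^k\leq R^2<u^{k+1}$. Then $k=O(1)$ and $u^k\geq R^{4/3}$. By
\eqref{eq:LS} applied to $C(\chi,u)^k$, the number of such characters is
\[
\ll x^\eps R^2u^k\,u^{-15k/8}\leq x^\eps R^{5/6}.
\]
Estimated trivially, they contribute $\ll x^\eps R^{-1/6}u^2Z^2\leq x^\eps u^{11/6}Z^2$.
\end{proof}

\begin{lemma}\label{lem:mean}
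For $y\leq H$ and $z\leq2Z$, let
$S_{y,z}(\alpha)=\sum_{1\leq D\leq y}\sum_{n\in\NN,\,n\leq z}e(\alpha Dn^2)$. Then
\[
\sum_{2\leq r\leq T}\frac1r\ \sideset{}{^*}\sum_{a\bmod r}|S_{y,z}(a/r)|^2\ll x^\eps H^{15/8}Z^2 .
\]
\end{lemma}

\begin{proof}
If $r=nr'$ with $n\in\NN$, we first remove from $S_{y,z}(a/r)$ the terms with this value of $n$. Since
$n\nmid r'$, orthogonality gives
\[
\frac1r\sum_{a\bmod r}\Bigl|\sum_{D\leq y}e(aDn/r')\Bigr|^2\leq H\Bigl(\frac H{r'}+1\Bigr).
\]
The sum of this over $n$ and $r'$ is $\ll x^\eps(H^2Z+HT)$, which is acceptable by \eqref{eq:sizes}.

The other values of $n$ are prime to $r$. By Parseval's identity on $(\Z/r\Z)^\times$, their
contribution is at most
\[
\sum_{2\leq r\leq T}\frac1{r\phi(r)}\sum_{\chi\bmod r}|G(\chi)|^2P(\chi)^2,
\qquad G(\chi)=\sum_{D\leq y}\ \sum_{b\bmod r}\chi(b)e(bD/r).
\]
Let $\chi$ be induced by the primitive character $\chi_1$ modulo $r_1$, and write $r=r_1r_2$. We insert
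$\chi(b)=\chi_1(b)\sum_{j\mid(b,r_2)}\mu(j)$ and evaluate the Gauss sums. With $d=r_2/j$, this gives
\[
G(\chi)=\tau(\chi_1)\sum_{d\mid r_2}\mu(r_2/d)\,\chi_1(r_2/d)\,d\;\overline{C(\chi_1,y/d)},
\qquad|\tau(\chi_1)|=\sqrt{r_1}.
\]

If $\chi$ is principal, then $G(\chi)=\sum_{d\mid r}\mu(r/d)\bigl(d\lfloor y/d\rfloor-y\bigr)$, because
$r>1$. Thus $G(\chi)\ll x^\eps\min(r,H)$, and the principal characters contribute
$\ll x^\eps HZ^2$.

For the other characters, $P(\chi)=P(\chi_1)$ and
\[
\frac{|G(\chi)|^2}{r\phi(r)}\ll\frac{x^\eps}{r_1}\sum_{d\mid r_2}\frac{d^2}{r_2^2}\,|C(\chi_1,y/d)|^2 .
\]
For fixed $d$, the sum of $d^2/r_2^2$ over the multiples $r_2$ of $d$ is bounded. Applying
Lemma~\ref{lem:char} with $u=y/d$ and summing over $d\leq y$, we obtain
$\ll x^\eps(H^{15/8}Z^2+HTZ+H^2Z)$. We conclude by \eqref{eq:sizes}.
\end{proof}

\subsection{The circle method}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
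For $k\geq1$, let $w(k)$ be the number of ways of writing $k=Dn^2$ with $D\leq H$ and $n\in\NN$, and let
$w_0(k)$ be the sum of $n^{-2}$ over those $n\in\NN$ with $k\leq Hn^2$. Note that $w(k)=O(1)$.
For $k\leq4x$, the value $w_0(k)$ is the constant $\kappa=\sum_{n\in\NN}n^{-2}\asymp1/(Z\log x)$. Put
\[
S(\alpha)=\sum_kw(k)e(\alpha k),\quad S_0(\alpha)=\sum_kw_0(k)e(\alpha k),\quad
\Theta(\alpha)=\sum_{1\leq t\leq T}e(\alpha t^2).
\]
If $m\in(2x,4x]$ is not represented, the coefficient of $e(\alpha m)$ in $\Theta\cdot(S-S_0)$ is $-T\kappa$.
We have $xT^2\kappa^2\asymp(HZ)^2/\log^2x$ and $H\asymp x^{1-2\theta}$. By Parseval's identity, it therefore
suffices to prove that
\begin{equation}\label{eq:goal}
\int_0^1|\Theta|^2\,|S-S_0|^2\ll x^\eps\,\frac{(HZ)^2}{B},\qquad\text{where } B=H^{1/48}.
\end{equation}

Let $\|\alpha\|$ be the distance from $\alpha$ to $\Z$. Comparing $e(\alpha Dn^2)$ with the mean of
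$e(\alpha k)$ over $(D-1)n^2<k\leq Dn^2$, we see that $S-S_0\ll HZ^3\|\alpha\|$. So the arc
$\|\alpha\|\leq B/x$ contributes $\ll B^3Z^2$. Outside this arc we use $S_0\ll\kappa/\|\alpha\|$, which
shows that the integral of $|\Theta S_0|^2$ there is $\ll xT^2\kappa^2/B$. Both bounds are acceptable.

It remains to bound the integral of $|\Theta S|^2$ over $\|\alpha\|>B/x$. By Dirichlet's theorem, we may
write $\alpha=a/r+\beta$ with $(a,r)=1$, $r\leq T$ and $|\beta|\leq1/(rT)$. The standard approximation to
a quadratic Weyl sum \cite[Theorem 4.1]{Vaughan} gives
\begin{equation}\label{eq:Weyl}
|\Theta(\alpha)|^2\ll\frac{x}{r(1+x|\beta|)}+x^\eps r(1+x|\beta|)\ll\frac{x^{1+\eps}}{r(1+x|\beta|)},
\end{equation}
the second step because $r(1+x|\beta|)\ll\sqrt x$. There are again two cases.

$\bullet$ Suppose $|\beta|\leq B/x$, so that $r\geq2$. We remove the factor $e(\beta Dn^2)$ by partial
summation in $D$ and in $n$. Since $|\beta|HZ^2\ll B$, this expresses $S(a/r+\beta)$ as an integral of
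$S_{y,z}(a/r)$ against a measure in $(y,z)$ which has total mass $O(B^2)$ and does not depend on $a/r$.
By \eqref{eq:Weyl}, Minkowski's inequality and Lemma~\ref{lem:mean}, the contribution is
\[
\ll x^\eps B^5H^{15/8}Z^2=x^\eps(HZ)^2/B .
\]

$\bullet$ Suppose $L/x<|\beta|\leq2L/x$, where $L\geq B$ takes $O(\log x)$ dyadic values. Let $W=x/(4L)$.
On this range $(\sin(\pi\beta W)/\pi\beta W)^2\gg1$, and the Fourier transform of this function is
$W^{-1}\max(0,1-|k|/W)$. We insert it as a weight, and extend the sum to all $a$ modulo $r$ and the integral to all
real $\beta$. With \eqref{eq:Weyl}, the contribution is then
\[
\ll x^\eps\sum_{r\leq T}\ \sum_{\substack{k\equiv k'\bmod r\\|k-k'|\leq W}}w(k)w(k').
\]
The terms $k=k'$ give $\ll x^\eps THZ$. If $k\neq k'$, then $r$ divides $k-k'$, which leaves $O(x^\eps)$
values of $r$. The sum of $w$ over an interval of length $2W$ is $\ll Z(W/Z^2+1)\ll Z(H/L+1)$, so these terms
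give $\ll x^\eps HZ^2(H/L+1)$. By \eqref{eq:sizes}, the total is $\ll x^\eps(HZ)^2(H^{-1/2}+B^{-1})$.

This proves \eqref{eq:goal}, and the proposition.
\end{proof}

\subsection{Limits of the method}\label{sec:limits}

Up to factors $p^{o(1)}$, Theorem~\ref{thm:general} produces $\sqrt{D/M}$ points per unit of genus, in genus
$Mn^3$. It is thus useful only if $M\leq D$, and then
\[
Mn^3\leq Dn^3<pn<p^{3/2}.
\]
The construction therefore ends at the same power of $p$ as the Ihara range. The reason is that the ordinary
endomorphism $\gamma$ is congruent to a scalar only modulo an integer $n<\sqrt p$, whereas in Ihara's
argument the Frobenius is equal to a scalar. No infinite tower arises in this way, and whether
$A(p)/\log p$ is unbounded remains open.

Removing the exceptional primes from Theorem~\ref{thm:almost} by this method would require, near the top of
the range, that every prime be represented by a form $Mt^2+Dn^2$ with $MD\leq p^\eps$. This is close to
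the unproved heuristic behind elliptic curve primality proving \cite{AM}. Lastly, at $g=p$ our exponents
are $10/9$ for every prime and $7/6$ for almost every prime, while the upper bounds have exponent $3/2$. We do
not know the true order of $N_p(p)$.

\end{document}
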